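\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.25in]{geometry}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{
\newenvironment{rep#1}[1]{
 \def\rep@title{#2 \ref{##1}}
 \begin{rep@theorem}}
 {\end{rep@theorem}}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newreptheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\wsec}{\overline{\sec}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\vol}{vol}

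\begin{document}
\title[Triangle comparison for manifolds with density]{Triangle comparison and the topology of manifolds with density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Toponogov theorem for manifolds with density of non-negative weighted sectional curvature. The distance between two points is replaced by a convex body in the plane, built from a family of conformal metrics. The comparison is exact: it contains no constant depending on the density, and for constant density it is the classical theorem. As a first application we extend Gromov's Betti number theorem, with a bound that depends only on the dimension and on the oscillation of the density. As a second we determine, with no assumption on the density, which open manifolds carry a complete metric of positive weighted sectional curvature. They are exactly the products $\R\times\Sigma$.
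\end{abstract}

\maketitle

\section{Introduction}

A density on a Riemannian manifold modifies its curvature. For Ricci curvature the modification goes back to Lichnerowicz and Bakry-\'Emery \cite{BE}, and its comparison geometry is well developed, see \cite{WW}. The corresponding sectional curvature was introduced by Wylie \cite{W}. For a function $\varphi$ on $(M,g)$ and an ordered orthonormal pair $U,V$ it is
\[
 \wsec_\varphi(U,V)=\sec(U,V)+\Hess\varphi(U,U)+d\varphi(U)^2 .
\]
Wylie and Yeroshkin \cite{WY} identified this quantity as a curvature of the connection $\nabla_XY-d\varphi(X)Y-d\varphi(Y)X$. Its trace in $V$ is the Bakry-\'Emery tensor $\Ric^1_f$, where $f=(n-1)\varphi$. They asked whether positive weighted curvature allows any topology that positive curvature does not \cite[Section 2.3]{WY}. For Ricci curvature it does: building on the surgery results of Reiser-Tripaldi \cite{RT}, Li \cite{Li} found weighted metrics of positive Ricci curvature on exotic spheres that have no metric with $\Ric\geq0$.

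For sectional curvature, the theorems that rest on the second variation of a single geodesic have been generalized. These include the theorems of Synge and Frankel \cite{W,KW}, and Rauch comparison, the quarter-pinched sphere theorem and Cheeger's finiteness theorem \cite{KWY}. See \cite{EP,Xu} for recent results on intermediate curvatures, on convex boundaries and on proper manifolds. Much of the global theory of non-negative curvature, however, rests on Toponogov's theorem. To our knowledge no weighted version of it has been available, nor any bound on the higher Betti numbers, even for bounded densities.

The difficulty is that the known Hessian comparison \cite{KWY} controls the level sets of a distance function, but not the function itself. Along a geodesic that crosses the level sets, the second derivative of the distance contains terms in $\nabla\varphi$. These have no sign, and they are not controlled by a bound on $\varphi$.

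In this paper we remove these terms by enlarging the class of geodesics. We use all of the metrics $(E_1^2e^{-2\varphi}+E_2^2)g$ at once. Their geodesics are the projections of the null geodesics of the metric
\[
 G=g-e^{2\varphi}dt_1^2-dt_2^2
\]
of signature $(n,2)$ on $M\times\R^2$, and $\wsec_\varphi$ is the curvature of $G$ on totally null planes. When it is non-negative, the light cones of $G$ are convex along null geodesics. This is our Toponogov theorem.

Several related ideas should be mentioned. Curvature on degenerate planes of a Lorentz manifold was studied by Harris \cite{Ha}. The link between $\Ric^1_f$ and static spacetimes appears in \cite{LX,BF}. In form, our theorem resembles Loeper's maximum principle in optimal transport \cite{Lo}, whose hypothesis Kim and McCann \cite{KM} expressed as a sign condition on the null planes of a pseudo-Riemannian metric.

The results are stated in the next section. Section~\ref{Sec:G} describes the geodesics and the curvature of $G$, and Section~\ref{Sec:Comp} contains the comparison theorem. Betti numbers are treated in Section~\ref{Sec:Betti} and open manifolds in Section~\ref{Sec:Open}.

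\section{Definitions and statement of results}

All manifolds are connected and without boundary, $n=\dim M\geq2$, and $\varphi$ is smooth. We write $u=e^\varphi$ and $\widetilde g=u^{-2}g$. The distances of $g$ and $\widetilde g$ are $d$ and $\widetilde d$.

\subsection{Triangle comparison}

For $E=(E_1,E_2)\in\R^2\setminus\{0\}$ let
\[
 g_E=V_E\,g,\qquad V_E=E_1^2u^{-2}+E_2^2 ,
\]
and let $d_E$ be the distance of $g_E$. Thus $g_{(0,1)}=g$ and $g_{(1,0)}=\widetilde g$.

\begin{definition}
The \emph{distance body} of a non-empty closed set $A\subset M$ and a point $y$ is the compact convex set
\[
 K(A,y)=\{t\in\R^2 : E\cdot t\leq d_E(A,y)\text{ for all }E\neq0\}.
\]
A \emph{lifted geodesic with momentum $E$} is a curve $(\sigma,t)$ in $M\times\R^2$ such that $\sigma$ is a geodesic of $g_E$, parametrized so that $|\dot\sigma|_g^2=V_E$, and $\dot t=(E_1u^{-2},E_2)$.
\end{definition}

We write $K(x,y)$ when $A=\{x\}$. Our main result is the following.

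\begin{theorem}[Weighted Toponogov theorem]\label{Thm:Top}
Let $(M,g)$ be complete with $\wsec_\varphi\geq0$, and let $A$ be a non-empty closed set such that $\varphi$ is bounded on $M\setminus A$. Let $(\sigma,t)$ be a lifted geodesic defined on $[0,b]$, and set
\[
 K_\lambda=K(A,\sigma(\lambda))-t(\lambda).
\]
If the sets $K_\lambda$ have a common interior point, then $K_0\cap K_b\subset K_\lambda$ for all $\lambda\in[0,b]$.
\end{theorem}

The boundedness of $\varphi$ only serves to make shortest paths exist. It is automatic when $M\setminus A$ is precompact, in particular when $M$ is closed, and the bound does not appear in the conclusion.

\begin{example}
Let $\varphi=0$, $A=\{p\}$ and $|E|=1$. Then $\sigma$ is a unit speed geodesic, $t$ is a segment of the same length in the plane, and $K_\lambda$ is the disk of radius $d(p,\sigma(\lambda))$ about $-t(\lambda)$. These disks have a common interior point exactly when $b<d(p,\sigma(0))+d(p,\sigma(b))$. A point $v\in\partial K_0\cap\partial K_b$ is the third vertex of a Euclidean comparison triangle. The conclusion $v\in K_\lambda$ says that $d(p,\sigma(\lambda))$ is at least the corresponding distance in that triangle. This is Toponogov's theorem for $\sec\geq0$.
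\end{example}

There is also a hinge version, Corollary~\ref{Cor:Hinge} below.

\subsection{Betti numbers}

Gromov \cite{Gro} bounded the total Betti number of a complete manifold with $\sec\geq0$ in terms of its dimension. We obtain the following generalization.

\begin{theorem}[Weighted Betti number theorem]\label{Thm:Betti}
Let $(M^n,g)$ be complete with $\wsec_\varphi\geq0$ and $\sup\varphi-\inf\varphi\leq\log\Lambda$. Then for every field $\mathbb F$,
\[
 \sum_{i=0}^n b_i(M;\mathbb F)\leq C(n,\Lambda).
\]
\end{theorem}

No bound is assumed on the derivatives of $\varphi$, on the diameter or volume, or on the unweighted curvature. The theorem also applies under the stronger condition $\sec(U,V)+\Hess\varphi(U,U)\geq0$ considered in \cite{W,KW}. It is a statement about sectional curvature and not about its trace, since by Sha-Yang \cite{SY} positive Ricci curvature gives no such bound even for constant density.

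\begin{remark}
For open manifolds the dependence on $\Lambda$ is necessary, by Theorem~\ref{Thm:Open}. For closed manifolds we have not been able to decide whether it can be removed.
\end{remark}

\subsection{Open manifolds}

By Gromoll-Meyer \cite{GM} and Cheeger-Gromoll \cite{CG}, a complete open manifold with $\sec>0$ is diffeomorphic to $\R^n$. This cannot persist for arbitrary densities, as the warped products on $\R\times N$ in \cite[Example 4.12]{WY} indicate. We show that such products are the only new topologies. This settles the question of Wylie and Yeroshkin for the sectional curvature of open manifolds.

\begin{theorem}\label{Thm:Open}
A non-compact manifold admits a complete metric $g$ and a function $\varphi$ with $\wsec_\varphi>0$ if and only if it is diffeomorphic to $\R\times\Sigma$ for some manifold $\Sigma$.
\end{theorem}

Here $\Sigma$ need not be compact, and we assume neither a bound on $\varphi$ nor completeness of the weighted connection. For instance, $TS^2$ has a complete metric with $\sec\geq0$ but no complete metric of positive weighted curvature. Indeed, its zero section has non-zero self-intersection, while in $\R\times\Sigma$ every compact set can be isotoped off itself.

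\section{Two time directions for manifolds with density}\label{Sec:G}

Put $u_1=u$ and $u_2=1$, so that $G=g-\sum u_i^2dt_i^2$. The fields $Z_i=\partial/\partial t_i$ are Killing fields, and $e_i=Z_i/u_i$ are orthogonal timelike unit vectors. We use translations of $\R^2$ to identify tangent spaces of $M\times\R^2$ over the same point of $M$.

The \emph{momentum} of a curve $C=(x,\tau)$ is the vector $P$ with components
\[
 P_i=-G(\dot C,Z_i)=u_i^2\dot\tau_i .
\]
Along a geodesic of $G$ it is a constant $E$, and the remaining geodesic equation is $\nabla_{\dot x}\dot x=\frac12\nabla V_E$. The geodesic is null when $|\dot x|^2=V_E$. By the Maupertuis principle, the lifted geodesics are therefore exactly the non-constant null geodesics of $G$. Along them, $E\cdot\dot\tau=V_E$ is the $g_E$-speed of $x$.

Call a plane \emph{totally null} if $G$ vanishes identically on it.

\begin{proposition}\label{Prop:Curv}
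Every totally null plane has a basis $X=U+e_2$, $Y=V+e_1$ with $U,V\in TM$ orthonormal, and
\[
 G(R^G(Y,X)X,Y)=\wsec_\varphi(U,V).
\]
\end{proposition}

\begin{proof}
A totally null plane contains no non-zero vector of $TM$, so it is the graph of a linear map from $\mathrm{span}(e_1,e_2)$ to $TM$. Being totally null means that this map sends $e_1,e_2$ to an orthonormal pair. The direction $e_2$ is a flat factor. The formulas for a warped product give $R^G(V,U)U=R^g(V,U)U$ and $R^G(e_1,U)U=-u^{-1}\Hess u(U,U)e_1$, and the mixed terms vanish. Since $G(e_1,e_1)=-1$, the curvature in question is $\sec(U,V)+u^{-1}\Hess u(U,U)$.
\end{proof}

\begin{remark}\label{Rem:Dual}
Under a conformal change the curvature tensor is rescaled and changes by a Kulkarni-Nomizu product with the metric. Such a product vanishes on totally null planes. Since $u^{-2}G=\widetilde g-dt_1^2-u^{-2}dt_2^2$, we recover an observation of Wylie \cite{W}: the pair $(g,\varphi)$ has non-negative, or positive, weighted sectional curvature if and only if $(\widetilde g,-\varphi)$ does.
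\end{remark}

Write $L_E$ for $g_E$-length. For any curve $C=(x,\tau)$ with total time displacement $\Delta\tau$, and any $E\neq0$, expanding the squares gives
\begin{align}
 \int G(\dot C,\dot C)+\int\sum_i u_i^{-2}(P_i-E_i)^2
 &=\int\left(|\dot x|^2+V_E\right)-2E\cdot\Delta\tau\nonumber\\
 &\geq 2\left(L_E(x)-E\cdot\Delta\tau\right).\label{Eqn:Action}
\end{align}
Minkowski's inequality gives $L_E^2\geq E_1^2L_{(1,0)}^2+E_2^2L_{(0,1)}^2$. So for $y\notin A$, with $d=d(A,y)$ and $\widetilde d=\widetilde d(A,y)$, we have
\begin{equation}\label{Eqn:Ellipse}
 \left\{t:\ \frac{t_1^2}{\widetilde d^{\,2}}+\frac{t_2^2}{d^2}\leq1\right\}\subset K(A,y)\subset[-\widetilde d,\widetilde d\,]\times[-d,d].
\end{equation}

For the rest of this section and in the next, assume that $g$ is complete and that $\varphi$ is bounded on $M\setminus A$. Then every $y\notin A$ is joined to $A$ by a $g_E$-shortest path, and $d_E(A,y)$ is continuous in $(E,y)$. Define the continuous function
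\[
 w(y,t)=\min_{|E|=1}\left(d_E(A,y)-E\cdot t\right).
\]
The point $t$ lies in $K(A,y)$ if and only if $w(y,t)\geq0$, and in its interior if and only if $w(y,t)>0$.

\begin{lemma}\label{Lem:Lift}
Let $y\notin A$ and $\varepsilon=w(y,t)$, and let the minimum be attained at $E^0$. Then every $g_{E^0}$-shortest path $\gamma$ from $A$ to $y$ lifts to a null geodesic with momentum $E^0$ that starts in $A\times\{-\varepsilon E^0\}$ and ends at $(y,t)$.
\end{lemma}

\begin{proof}
The function $E\mapsto L_E(\gamma)-E\cdot t-\varepsilon|E|$ is non-negative, is smooth away from $0$, and vanishes at $E^0$. So its gradient vanishes at $E^0$. When $\gamma$ is parametrized by $|\dot\gamma|^2=V_{E^0}$, the gradient of $L_E(\gamma)$ at $E^0$ has components $\int E^0_iu_i^{-2}$. This is the time displacement of the lift, which therefore equals $t+\varepsilon E^0$.
\end{proof}

When $t\in\partial K(A,y)$, that is when $\varepsilon=0$, we call these null geodesics \emph{minimal}. We allow any positive multiple of $E^0$ as their momentum.

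\section{Comparison Principles}\label{Sec:Comp}

\subsection{A minimum principle}

The following lemma is the main step.

\begin{lemma}\label{Lem:Min}
Suppose $\wsec_\varphi\geq0$, and let $X=(\sigma,t):[0,b]\to M\times\R^2$ be a lifted geodesic. If $w\circ X>0$ on $[0,b]$, then $w\circ X$ attains its minimum at an endpoint.
\end{lemma}

\begin{proof}
Suppose that the minimum $\varepsilon>0$ is attained at $\lambda_0$ and is smaller than both endpoint values. Since $w\leq0$ over $A$, the curve $\sigma$ avoids $A$. By Lemma~\ref{Lem:Lift} there is a null geodesic $\Gamma:[0,a]\to M\times\R^2$, with unit momentum $E^0$, from a point $(p,-\varepsilon E^0)$, $p\in A$, to $X(\lambda_0)$. The function
\begin{equation}\label{Eqn:Support}
 \lambda\mapsto d_{E^0}(A,\sigma(\lambda))-E^0\cdot t(\lambda)
\end{equation}
is at least $w\circ X$ and equals $\varepsilon$ at $\lambda_0$, so it has a minimum there. Put $Y=\dot X(\lambda_0)$. The first variation formula gives
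\[
 G(\dot\Gamma(a),Y)=0 .
\]

Suppose first that $Y$ is a multiple of $\dot\Gamma(a)$. Then the momentum of $X$ is a multiple of $E^0$, and $\pm E^0\cdot\dot t$ is the $g_{E^0}$-speed of $\sigma$. So \eqref{Eqn:Support} is monotone, and $w\circ X\leq\varepsilon$ at one endpoint. This is a contradiction.

Therefore $Y$ and $\dot\Gamma(a)$ span a totally null plane. Let $W$ be the parallel field along $\Gamma$ with $W(a)=Y$. Then $W$ and $\dot\Gamma$ span a totally null plane at every point of $\Gamma$. We will find a variation field in this plane that keeps the momentum constant along the curve, to first order.

A variation of $\Gamma$ with field $J$ changes $G(\dot\Gamma,Z)$, for a Killing field $Z$, at the rate
\[
 m_Z(J)=G(J',Z)-G(J,Z'),
\]
where primes are covariant derivatives along $\Gamma$. Consider the Killing fields
\[
 T=E^0_2Z_1-E^0_1Z_2,\qquad S=E^0_1Z_1+E^0_2Z_2 .
\]
They satisfy $G(\dot\Gamma,T)=0$ and $G(\dot\Gamma,S)=-1$. The function $q=G(W,T)$ has no zeros. Indeed, $T$ is timelike, so $T^\perp$ has signature $(n,1)$ and contains no totally null plane. Define
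\[
 j(\mu)=c\,q(\mu)\int_0^\mu q^{-2},
\]
with the constant $c\neq0$ chosen so that $j(a)=1$. Then $m_T(jW)=j'q-jq'=c$. For any function $k$ we have $m_T(k\dot\Gamma)=0$ and $m_S(k\dot\Gamma)=-k'$. We can therefore choose $k$ with $k(0)=k(a)=0$ so that, for
\[
 J=jW+k\dot\Gamma,
\]
the function $m_S(J)$ is constant. We still have $m_T(J)=c$, and also $J(0)=0$ and $J(a)=Y$.

For small $h$ let $C_h(\mu)=\exp^G_{\Gamma(\mu)}(hJ(\mu))$. This curve runs from $(p,-\varepsilon E^0)$ to $X(\lambda_0+h)$. Its momentum is $E^0+hE'+O(h^2)$, uniformly in $\mu$, where $E'$ is a constant vector. Since $m_T(J)\neq0$, the vector $E'$ is not a multiple of $E^0$.

Let $e(h)=\int G(\dot C_h,\dot C_h)$. We have $e(0)=0$ and $e'(0)=2G(\dot\Gamma(a),Y)=0$. The second variation has no boundary term, because $X$ is a geodesic. Moreover $J'$ lies in the totally null plane, so $G(J',J')=0$. By Proposition~\ref{Prop:Curv},
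\[
 \tfrac12e''(0)=-\int_0^aj^2\,G(R^G(W,\dot\Gamma)\dot\Gamma,W)\leq0 .
\]

Now apply \eqref{Eqn:Action} to $C_h$ with $E=E^0+hE'$. The second integral on its left side is $O(h^4)$. Hence
\[
 d_E(A,\sigma(\lambda_0+h))-E\cdot\left(t(\lambda_0+h)+\varepsilon E^0\right)\leq o(h^2).
\]
On the other hand, $w\circ X\geq\varepsilon$ gives $d_E(A,\sigma(\lambda_0+h))-E\cdot t(\lambda_0+h)\geq\varepsilon|E|$. Therefore
\[
 \varepsilon\left(|E|-E\cdot E^0\right)\leq o(h^2).
\]
But $|E|-E\cdot E^0=\frac12h^2|E'^{\perp}|^2+O(h^3)$, where $E'^\perp\neq0$ is the component of $E'$ orthogonal to $E^0$. As $\varepsilon>0$, this is a contradiction.
\end{proof}

\begin{remark}
When $E^0=(0,1)$, the curve $\Gamma$ lies over a geodesic of $g$, and $j$ is a multiple of $e^\varphi s$. Here $s=\int e^{-2\varphi}$ is the re-parametrized distance of \cite{WY}. In this case $J$ is the test field behind the Hessian comparison of \cite{KWY}.
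\end{remark}

\subsection{Triangles and hinges}

\begin{proof}[Proof of Theorem~\ref{Thm:Top}]
For $v\in\R^2$ the curve $(\sigma,t+v)$ is again a lifted geodesic. Let $w_v(\lambda)=w(\sigma(\lambda),t(\lambda)+v)$, so that $v$ is interior to $K_\lambda$ exactly when $w_v(\lambda)>0$. Set
\[
 O=\{v: w_v>0\text{ on }[0,b]\},\qquad O'=\operatorname{int}K_0\cap\operatorname{int}K_b .
\]
The set $O$ is open and contained in $O'$, and it is non-empty by hypothesis. For $v\in O$, Lemma~\ref{Lem:Min} gives $w_v\geq\min\{w_v(0),w_v(b)\}$. This inequality passes to limits, so $O$ is closed in $O'$. Since $O'$ is convex, $O=O'$. Finally, $K_0\cap K_b$ is the closure of $O'$ and each $K_\lambda$ is closed.
\end{proof}

\begin{corollary}[Hinge comparison]\label{Cor:Hinge}
In the situation of Theorem~\ref{Thm:Top}, let $X=(\sigma,t)$ and $v\in\partial K_0$. Let $\Gamma$ be a minimal null geodesic from $A\times\{0\}$ to $(\sigma(0),t(0)+v)$. If its final velocity satisfies $G(\dot\Gamma,\dot X(0))<0$, then $v\notin K_b$.
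\end{corollary}

\begin{proof}
Let $E$ be the momentum of $\Gamma$. The function $d_E(A,\sigma(\lambda))-E\cdot(t(\lambda)+v)$ vanishes at $0$. By the first variation formula it is negative for small $\lambda>0$. So $v\notin K_\lambda$ for such $\lambda$. Since $v\in K_0$, the theorem shows that $v\notin K_b$.
\end{proof}

\section{Betti numbers}\label{Sec:Betti}

In this section $(M,g)$ is complete and $\wsec_\varphi\geq0$. After adding a constant to $\varphi$ we assume $1\leq u\leq\Lambda$. We follow Gromov's strategy \cite{Gro}, with the distance replaced by a function adapted to Corollary~\ref{Cor:Hinge}.

\subsection{Critical points}

Let $\kappa=1/(4\Lambda^2)$ and $\kk=(\kappa,1)$, and define
\[
 \rho(x,y)=\max\{r: r\kk\in K(x,y)\}=\min\{d_E(x,y):E\cdot\kk=1\}.
\]
This is a continuous symmetric function. Let $\|t\|^2=\Lambda^2t_1^2+t_2^2$, so that $\|\kk\|\leq\sqrt{17}/4<1.04$. Since $\widetilde d\geq d/\Lambda$, the inclusions \eqref{Eqn:Ellipse} show that
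\begin{equation}\label{Eqn:Norm}
 \|t\|<d(x,y)\ \Longrightarrow\ t\in\operatorname{int}K(x,y),\qquad\text{and}\qquad 0.97\,d\leq\rho\leq d .
\end{equation}

A minimal null geodesic from $(x,0)$ to $(y,t)$, defined on $[0,a]$, has $t_1=E_1\int u^{-2}$ and $t_2=E_2a$. So if $t_1,t_2>0$, then $E_1,E_2>0$ and
\begin{equation}\label{Eqn:Ratio}
 \frac{t_1}{t_2}\leq\frac{E_1}{E_2}\leq\Lambda^2\,\frac{t_1}{t_2}.
\end{equation}
At each point its velocity is a positive multiple of $\xi+\sin\alpha\,e_1+\cos\alpha\,e_2$, where $\xi\in TM$ is a unit vector and $\tan\alpha=E_1/(uE_2)$.

A \emph{segment} from $x$ to $y\neq x$ is the projection to $M$ of a minimal null geodesic from $(x,0)$ to $(y,\rho(x,y)\kk)$. The reverse of a segment is a segment. By \eqref{Eqn:Ratio}, a segment has $E_1/E_2\leq1/4$. Hence its $g$-length is less than $1.04\,\rho(x,y)$, and along it
\begin{equation}\label{Eqn:Alpha}
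 \kappa/\Lambda\leq\tan\alpha\leq1/4 .
\end{equation}

We say that $y\neq x$ is \emph{critical for $x$} if every non-zero vector at $y$ makes an angle at most $\pi/2$ with some segment from $y$ to $x$.

The isotopy lemma of Grove-Shiohama \cite{GrS} holds in this setting, with the same proof. Indeed, a segment with momentum normalized by $E\cdot\kk=1$ gives a smooth upper support function for $\rho(x,\cdot)$ at $y$, whose gradient is the final velocity of the segment. The normalized momenta lie in a compact set, so a limit of segments is a segment. Thus, on any compact set without critical points, a partition of unity gives a smooth vector field along which $\rho(x,\cdot)$ decreases at a definite rate. Consequently, if no critical point has $0<r_1\leq\rho(x,\cdot)\leq r_2$, then $\{\rho(x,\cdot)\leq r_2\}$ deforms within itself into $\{\rho(x,\cdot)\leq r_1\}$.

The next lemma replaces Gromov's estimate on angles between critical points. It uses that the momenta $(E_1,E_2)$ and $(E_1,-E_2)$ determine the same metric but different lifts.

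\begin{lemma}\label{Lem:Angle}
Suppose that $y$ is critical for $x$ and that $\rho(x,z)\geq6\rho(x,y)$. Then the angle at $x$ between any segment to $y$ and any segment to $z$ is at least $\kappa/\Lambda$.
\end{lemma}

\begin{proof}
Let $r=\rho(x,z)$, $r'=\rho(x,y)$ and $A=\{z\}$. Given a segment $\sigma$ from $x$ to $y$ with momentum $(E_1,E_2)$, let $X=(\sigma,t)$ be its lift with momentum $(E_1,-E_2)$ and $t(0)=0$. This lift ends at time $\Delta=r'(\kappa,-1)$. So the sets
\[
 K_0=K(z,x),\qquad K_b=K(z,y)-\Delta
\]
do not depend on the choice of $\sigma$. Along $X$ we have
\[
 \|t\|<1.04\,r'<r-1.04\,r'\leq d(z,\sigma).
\]
By \eqref{Eqn:Norm}, $0$ is an interior point of every $K_\lambda$. Thus Corollary~\ref{Cor:Hinge} applies to every such lift, and to its reverse.

Suppose that segments from $x$ to $y$ and to $z$ have unit initial vectors $\xi_y$ and $\xi_z$ that make an angle $\theta<\kappa/\Lambda$. Let $v=r\kk\in\partial K_0$. Let $\Gamma$ be the minimal null geodesic from $(z,0)$ to $(x,v)$ that lies over the second segment, and let $X$ be the above lift of the first. At $x$, up to positive factors,
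\[
 \dot\Gamma=-\xi_z+\sin\alpha\,e_1+\cos\alpha\,e_2,\qquad
 \dot X=\xi_y+\sin\alpha'\,e_1-\cos\alpha'\,e_2 .
\]
So $G(\dot\Gamma,\dot X)$ has the sign of $\cos(\alpha+\alpha')-\cos\theta$. This is negative, because $\alpha+\alpha'\geq\kappa/\Lambda$ by \eqref{Eqn:Alpha}. Corollary~\ref{Cor:Hinge} gives $v\notin K_b$.

Hence there is $c\in(0,1)$ with $v'=cv\in\partial K_b$. Note that $v'\in K_0$. The point
\[
 t'=v'+\Delta=\left(\kappa(cr+r'),\ cr-r'\right)
\]
lies in $\partial K(z,y)$. By \eqref{Eqn:Norm},
\[
 1.04\,(cr+r')\geq\|t'\|\geq d(z,y)\geq r-1.04\,r' .
\]
As $r\geq6r'$, this gives $cr\geq3r'$. So $t'_2>0$ and $0<t'_1/t'_2\leq2\kappa$.

Let $\Gamma'$ be a minimal null geodesic from $(z,0)$ to $(y,t')$. By \eqref{Eqn:Ratio}, its final velocity is a positive multiple of $-\xi+\sin\beta\,e_1+\cos\beta\,e_2$, with $\xi$ a unit vector and $0<\tan\beta\leq1/2$. Since $y$ is critical, some segment from $y$ to $x$ has a unit initial vector $\eta$ with $g(\xi,\eta)\geq0$. Lift the reverse of this segment as in the first paragraph, and run the lift backwards. Its velocity at $y$ is then a positive multiple of $\eta-\sin\beta'\,e_1+\cos\beta'\,e_2$, with $0<\tan\beta'\leq1/4$. The $G$-product of these two vectors is
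\[
 -g(\xi,\eta)-\cos(\beta+\beta')<0 .
\]
Corollary~\ref{Cor:Hinge}, with the two ends interchanged, gives $v'\notin K_0$. This is a contradiction.
\end{proof}

Call a point $x$ \emph{$r$-critical} if some $y$ with $2r/5\leq\rho(x,y)\leq5r/2$ is critical for $x$.

\begin{corollary}\label{Cor:Scales}
There is $k_0=k_0(n,\Lambda)$ such that if $x$ is $r_i$-critical for $i=1,\dots,k$, where $r_{i+1}\leq r_i/40$, then $k\leq k_0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{Lem:Angle}, segments to the $k$ critical points have initial directions that are pairwise at least $\kappa/\Lambda$ apart in the unit sphere of $T_xM$.
\end{proof}

\subsection{Covering by balls}

All balls in this subsection are open balls of $g$. Taking a trace shows that $\Ric^1_f\geq0$ for $f=(n-1)\varphi$. By \cite[Lemma 4.3]{WY}, the polar volume element $\mathcal A$ has the property that $\mathcal A/(us)^{n-1}$ is non-increasing along minimal geodesics, where $s=\int u^{-2}dr$. Since $\Lambda^{-2}r\leq us\leq\Lambda r$, integration gives
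\[
 \vol B(x,R)\leq\Lambda^{3(n-1)}(R/r)^n\vol B(x,r)\qquad\text{for }r\leq R .
\]
Hence every ball $B$ of radius $r$ is covered by at most $N=N(n,\Lambda)$ balls $B_i$ of radius $10^{-n-2}r$ with centers in $B$.

The \emph{content} $\cont(B)$ is the rank of $H_*(B;\mathbb F)\to H_*(5B;\mathbb F)$, where $5B$ is the concentric ball with five times the radius. We use Gromov's topological lemma, a consequence of the Mayer-Vietoris spectral sequence in which curvature plays no role (see \cite{Gro} and \cite[Section 5]{Ch}). For a cover as above it states that
\begin{equation}\label{Eqn:MV}
 \cont(B)\leq(n+1)2^N\max\{\cont(10^jB_i): 1\leq i\leq N,\ 0\leq j\leq n\}.
\end{equation}

\begin{lemma}\label{Lem:Compress}
Let $B=B(x,r)$, and suppose that some $x'\in B(x,3r/2)$ is not $r$-critical. Then $B'=B(x',r/2)$ satisfies $5B'\subset5B$ and $\cont(B)\leq\cont(B')$.
\end{lemma}

\begin{proof}
The inclusion is clear. By \eqref{Eqn:Norm}, the set $\{\rho(x',\cdot)\leq5r/2\}$ contains $B$ and is contained in $5B$. It deforms within itself into $\{\rho(x',\cdot)\leq2r/5\}\subset B'$. So the image of $H_*(B)$ in $H_*(5B)$ lies in the image of $H_*(B')\to H_*(5B')\to H_*(5B)$.
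\end{proof}

\begin{reptheorem}{Thm:Betti}
Under the assumptions of this section, $\sum b_i(M;\mathbb F)\leq C(n,\Lambda)$.
\end{reptheorem}

\begin{proof}
Say that a ball $B$ of radius $r$ has \emph{depth $k$} if there are $r_1,\dots,r_k$, with $r_{i+1}\leq r_i/40$ and $r\leq r_k/40$, such that every point of $5B$ is $r_i$-critical for each $i$. Every ball has depth $0$. By Corollary~\ref{Cor:Scales}, no ball has depth $k_0+1$. Let $c_k$ be the supremum of the contents of the balls of depth $k$, with $c_{k_0+1}=0$.

Let $B$ have depth $k$, and apply Lemma~\ref{Lem:Compress} repeatedly. Each step halves the radius, preserves depth $k$, and does not decrease the content. If the process never stops, we reach a ball whose radius is less than the injectivity radius at its center, and so $\cont(B)\leq1$.

Otherwise we reach a ball $B(x,r)$ of depth $k$ such that every point of $B(x,3r/2)$ is $r$-critical. Cover it as above. Each ball $10^jB_i$, $j\leq n$, has radius at most $r/100$, and its fivefold enlargement lies in $B(x,3r/2)$. So it has depth $k+1$, with $r_{k+1}=r$. By \eqref{Eqn:MV},
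\[
 c_k\leq\max\{1,(n+1)2^Nc_{k+1}\}.
\]
Hence $c_0\leq\left((n+1)2^N\right)^{k_0}$. Every finite dimensional subspace of $H_*(M;\mathbb F)$ lies in the image of the homology of some ball, so its dimension is at most $c_0$.
\end{proof}

\section{Open manifolds}\label{Sec:Open}

\subsection{Examples}

We begin with the existence part of Theorem~\ref{Thm:Open}, which adapts \cite[Example 4.12]{WY}.

\begin{example}\label{Ex:Product}
Let $\Sigma$ be any manifold. By Greene \cite{Gre}, it has a complete metric $g_\Sigma$ with $|\sec|\leq1$. The metric $g=dr^2+e^{2r}g_\Sigma$ on $\R\times\Sigma$ is complete and has $\sec\geq-1-e^{-2r}$. Choose $\varphi=\varphi(r)$ with $\varphi'=3(1+e^{-2r})$. Then $\varphi''\geq-2\varphi'$ and $(\varphi')^2\geq3\varphi'$, so
\[
 \Hess\varphi+d\varphi\otimes d\varphi=\left(\varphi''+(\varphi')^2\right)dr^2+\varphi'e^{2r}g_\Sigma\geq\varphi'g .
\]
Therefore $\wsec_\varphi\geq2$.
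\end{example}

\subsection{Convex sets}

Now let $M$ be non-compact, with $g$ complete and $\wsec_\varphi\geq0$. Fix $o\in M$. The horofunctions of $g$ need not have any convexity, and neither need those of $\widetilde g$. The point is that one of the two metrics always provides a horofunction that is convex with respect to the other.

\begin{proposition}\label{Prop:Convex}
Let $A_i$ be closed sets whose complements are precompact and exhaust $M$. Suppose that
\begin{equation}\label{Eqn:Far}
 \widetilde d(A_i,o)/d(A_i,o)^2\to0,
\end{equation}
and that $\widetilde d(A_i,\cdot)-\widetilde d(A_i,o)$ converges locally uniformly to $\beta$. Then the sets $\{\beta\geq c\}$ are totally convex for $g$.
\end{proposition}

\begin{proof}
Let $\sigma:[0,b]\to M$ be a unit speed geodesic of $g$, and lift it with momentum $(0,1)$, so that $t(\lambda)=(0,\lambda)$. Write $D_i=d(A_i,\sigma(\cdot))$ and $\widetilde D_i=\widetilde d(A_i,\sigma(\cdot))$. For large $i$ we have $D_i>b$. By \eqref{Eqn:Ellipse}, $0$ is then an interior point of every $K_\lambda$. Let
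\[
 c_i=\min_{\lambda\in\{0,b\}}\widetilde D_i(\lambda)\left(1-\frac{b^2}{D_i(\lambda)^2}\right).
\]
The first inclusion in \eqref{Eqn:Ellipse} gives $(c_i,0)\in K_0\cap K_b$. By Theorem~\ref{Thm:Top}, $(c_i,0)\in K_\lambda$ for all $\lambda$, and the second inclusion gives $\widetilde D_i(\lambda)\geq c_i$. By \eqref{Eqn:Far}, $\widetilde D_i/D_i^2\to0$. In the limit, $\beta(\sigma(\lambda))\geq\min\{\beta(\sigma(0)),\beta(\sigma(b))\}$.
\end{proof}

The hypotheses can always be arranged. Let $A_i=M\setminus B(o,i)$. If $\widetilde d(A_i,o)\leq i$ for infinitely many $i$, then \eqref{Eqn:Far} holds along a subsequence. Otherwise $\widetilde g$ is complete and $d(A_i,o)/\widetilde d(A_i,o)^2\to0$. In that case we replace $(g,\varphi)$ by $(\widetilde g,-\varphi)$, using Remark~\ref{Rem:Dual}. In either case a further subsequence converges, by Arzel\`a-Ascoli. We fix such a limit $\beta$.

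Let $x\in M$ and let $Q$ be a small $\widetilde g$-distance sphere about $x$. For $y$ near $x$ we have
\[
 \beta(y)=\min_{y'\in Q}\left(\beta(y')+\widetilde d(y',y)\right),
\]
because the same identity holds for $\widetilde d(A_i,\cdot)$ when $i$ is large. So $\beta$ is locally the minimum of a compact family of smooth functions without critical points. Let $\Xi(y)$ be the compact set of $g$-gradients at $y$ of those functions that realize the minimum. The one-sided derivative
\[
 D_v\beta=\min_{\xi\in\Xi(y)}g(\xi,v)
\]
is concave in $v$ and lower semicontinuous on $TM$. Since $0\notin\Xi(y)$, the function $\beta$ is not constant on any open set.

\begin{lemma}\label{Lem:Regular}
If $\beta(y)<\sup\beta$, then there is $v\in T_yM$ such that $D_v\beta>0$, and $g(v,\eta)>0$ for every $\eta\in T_yM$ with $\beta(\exp_y\eta)>\beta(y)$.
\end{lemma}

\begin{proof}
The set $H$ of such $\eta$ is open, and it is non-empty because $g$ is complete. By total convexity, $D_\eta\beta\geq0$ for $\eta\in H$. So each $\xi\in\Xi(y)$ satisfies $g(\xi,\cdot)\geq0$ on $H$. As $\xi\neq0$ and $H$ is open, the inequality is strict. Thus the convex hull of $\Xi(y)$ does not contain $0$, and we let $v$ be its shortest vector. Then $g(v,\xi)\geq|v|^2$ for all $\xi\in\Xi(y)$, and $g(v,\eta)>0$ for all $\eta\in H$.
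\end{proof}

\subsection{The diffeomorphism type}

For convex functions without a minimum, results like the next one go back to Greene-Shiohama \cite{GS}.

\begin{proposition}\label{Prop:NoMax}
If $\beta$ has no maximum, then $M$ is diffeomorphic to $\R\times\Sigma$.
\end{proposition}

\begin{proof}
Choose $c_0=-\infty$, numbers $c_1<c_2<\cdots$ tending to $\sup\beta$, and points $x_k$ with $\beta(x_k)>c_k$. The closed sets $M_k=\{c_{k-1}\leq\beta\leq c_k\}$ form a locally finite cover of $M$. We ask for a smooth vector field $F$ with two properties:
\begin{enumerate}
\item $D_F\beta>0$ everywhere;
\item on $M_k$, the field $F$ makes an acute angle with every minimal geodesic to $x_k$.
\end{enumerate}
These conditions are open and convex. By Lemma~\ref{Lem:Regular} they can be met at each point, so a partition of unity gives $F$. We scale $F$ so that $|F|\leq1$. Its flow $\Phi$ is then complete, and $\beta$ is strictly increasing along the orbits.

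We claim that $\beta\to\sup\beta$ along every forward orbit. If not, the orbit eventually stays in some $M_k$. There $d(x_k,\cdot)$ decreases along it, so it stays in a compact set. On that set $D_F\beta$ has a positive lower bound while $\beta$ is bounded, which is impossible.

Now let $C\subset M$ be compact. By the claim and compactness, $\beta>\max_C\beta$ on $\Phi_r(C)$ for all large $r$. So $\Phi$ is a free and proper action of $\R$. Thus $M$ is a principal $\R$-bundle over a manifold $\Sigma$, and such a bundle is trivial.
\end{proof}

\begin{reptheorem}{Thm:Open}
A non-compact manifold admits a complete metric $g$ and a function $\varphi$ with $\wsec_\varphi>0$ if and only if it is diffeomorphic to $\R\times\Sigma$.
\end{reptheorem}

\begin{proof}
One direction is Example~\ref{Ex:Product}. For the other, construct $\beta$ as above. By Proposition~\ref{Prop:NoMax} we may assume that $\beta$ attains its maximum, on a set $C$. This set is closed and totally convex, and it has empty interior.

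Suppose that $C$ has more than one point. By the structure theorem for convex sets \cite[Theorem 1.6]{CG}, $C$ is a submanifold with possibly empty boundary. Its relative interior $C^\circ$ is smooth and totally geodesic, and $1\leq\dim C^\circ<n$. Choose a compactly supported function $\chi$ whose gradient is not tangent to $C^\circ$ at some point of $C^\circ$, and put
\[
 g'=e^{2\chi}g,\qquad\varphi'=\varphi+\chi .
\]
If $\chi$ is small in $C^2$, then $(g',\varphi')$ still has positive weighted curvature. The metric $g'$ is complete and still satisfies \eqref{Eqn:Far}. Since $e^{-2\varphi'}g'=\widetilde g$, the function $\beta$ is unchanged. By Proposition~\ref{Prop:Convex}, $C$ is totally convex for $g'$ as well, so $C^\circ$ is totally geodesic for $g'$. But its second fundamental form for $g'$ is $-g\otimes(\nabla\chi)^\perp$, which is not zero. This is a contradiction.

So $C$ is a single point $x_0$. By Lemma~\ref{Lem:Regular}, at every $y\neq x_0$ some vector makes an acute angle with all minimal geodesics to $x_0$. Thus $d(x_0,\cdot)$ has no critical points other than $x_0$, and $M$ is diffeomorphic to $\R^n=\R\times\R^{n-1}$ (see \cite{GrS,Ch}).
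\end{proof}

\end{document}
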